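\documentclass{amsart}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\av}[1]{\textsf{#1}}

\begin{document}

\title{The relative class number one problem for function fields, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, computer-free proofs of Kedlaya's classification of extensions of
function fields with relative class number one when the extension is constant or the
base field is larger than $\FF_2$, and of his sharp genus bounds over $\FF_2$.
Over $\FF_4$ we find one extension missing from the earlier classification.
We do not reprove the computer-generated lists of purely geometric extensions over
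$\FF_2$ with base of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{relative class number one problem} asks which finite extensions of function
fields over finite fields leave the class number unchanged. It was raised by
Leitzel--Madan \cite{LM}, and it contains the class number one problem settled in
\cite{LMQ, MS, SS}. Kedlaya \cite{K1} treated all cases apart from covers of curves of
genus $>1$ over $\FF_2$, which he reduced to a finite computation and then completed in
\cite{K2, K3}. His proofs use a computer search over Weil polynomials, databases of
curves, and machine computations of class fields. Here we prove a large part of the main
results of \cite{K1} with none of these.

We keep his terminology. Let $F'/F$ be an extension of function fields of degree $d>1$,
with curves $C', C$ of genera $g', g$, and let $k = \FF_q$ be the constant field of $F$.
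We take $F'/F$ to be separable, since a purely inseparable extension changes neither genus
nor class number. The quotient $h_{F'/F} = h_{F'}/h_F$ of the class numbers is an integer.
The extension is \emph{constant} if $F' = F \cdot \FF_{q^d}$, and \emph{purely geometric}
if $F'$ has constant field $k$; any extension is a tower of one of each kind. Isogeny
classes are named by their LMFDB labels, which just encode Weil polynomials.

The first result is \cite[Theorem~1.1]{K1}; it is proved in \S\ref{sec:constant}.

\begin{theorem} \label{T:constant}
A constant extension with $g>0$ has $h_{F'/F} = 1$ if and only if $(q,d,g,J(C))$ is one of
\begin{gather*}
(2,2,1,\av{1.2.c}),\ (2,2,2,\av{2.2.c\_c}),\ (2,2,2,\av{2.2.d\_f}),\ (2,2,3,\av{3.2.e\_j\_p}),\\
(2,3,1,\av{1.2.b}),\ (2,3,1,\av{1.2.c}),\ (3,2,1,\av{1.3.d}),\ (4,2,1,\av{1.4.e}).
\end{gather*}
\end{theorem}

(The last two labels appear in \cite{K1} as \av{1.3.ad} and \av{1.4.ae}, which are the
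quadratic twists of the correct ones.) For $q = 3,4$, let $E_q$ be the elliptic curve over
$\FF_q$ with one rational point. The next two results correspond to
\cite[Theorems~1.2 and~1.3]{K1}; they are proved in \S\ref{sec:q34} and \S\ref{sec:q2}.

\begin{theorem} \label{T:low}
Suppose that $F'/F$ is purely geometric, $g \leq 1$, $g' > g$, and $h_{F'/F} = 1$.
\begin{enumerate}
\item[(a)] If $q>2$, then $q \in \{3,4\}$, $J(C')$ is isogenous to $J(C) \times E_q^{g'-g}$,
and $(q,g,g',\#C(k))$ is one of
\[
(3,0,1,4),\ (3,1,2,3\text{--}6),\ (3,1,3,6\text{--}7),\ (4,0,1,5),\ (4,1,2,5).
\]
\item[(b)] If $q=2$ and $g=0$, then $J(C')$ lies in one of \av{1.2.ac}, \av{2.2.ad\_f},
\av{2.2.ac\_c}, \av{3.2.ad\_d\_ac}, \av{3.2.ad\_c\_b}, \av{4.2.ad\_c\_a\_b}.
\item[(c)] If $q=2$ and $g=1$, then $g' \leq 6$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{T:high}
Suppose that $F'/F$ is purely geometric and $g>1$.
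\begin{enumerate}
\item[(a)] If $q>2$, then $h_{F'/F} = 1$ if and only if $F'/F$ is isomorphic to one of the
$13$ extensions in Table~\ref{table}. In particular, in this case $q \in \{3,4\}$,
$(g,g') \in \{(2,3),(2,4),(3,5)\}$, $F'/F$ is cyclic, and $F$ determines $F'$ up to isomorphism.
\item[(b)] If $q=2$ and $h_{F'/F} = 1$, then $g \leq 7$ and $g' \leq 13$.
\end{enumerate}
\end{theorem}

Isomorphisms of fields are not required to fix $k$ pointwise. The bounds in
Theorems~\ref{T:low}(c) and~\ref{T:high}(b) are attained, by \cite[Tables~3 and~6]{K1}.

Theorem~\ref{T:high}(a) corrects \cite[Theorem~1.3(a)]{K1} and \cite[Theorem~1.1(c)]{K3},
according to which $(q,g,g') = (4,3,5)$ does not occur. With $\omega \in \FF_4 \setminus \FF_2$, take
\begin{equation} \label{eq:new}
F' = \FF_4(x,z,w), \quad z^2+z = x^3+\omega, \quad w^2+w = x^{-3}+\omega, \quad F = \FF_4(x,z+w).
\end{equation}
Then $F'/\FF_4(x)$ is biquadratic, and its quadratic subfields are $F$, of genus $3$, and two
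copies of the function field of $E_4$. Hence $g' = 5$ and $h_{F'} = h_F$ (both equal $200$).

\begin{cor}
If $g' > g$, $h_{F'/F} = 1$, and $F'/F$ is neither constant nor purely geometric, then the
constant fields are $\FF_2$ and $\FF_4$, and $(g,g',J(C),J(C'))$ is $(0,1,0,\av{1.4.ae})$ or
$(1,2,\av{1.2.c},\av{2.4.ae\_i})$.
\end{cor}
\begin{proof}
The constant field of $F'$ has at most $4$ elements, so it is $\FF_4$ and $q=2$.
If $g>1$, Theorem~\ref{T:constant} gives $F \cdot \FF_4$ class number $13$, $19$, or $71$,
whereas the fields over $\FF_4$ in Table~\ref{table} have class numbers $16, 26, 200, 39$.
So $g \leq 1$, and Theorems~\ref{T:constant} and~\ref{T:low}(a) apply.
\end{proof}

We fall short of the full statements of \cite{K1} for purely geometric extensions with $q=2$
and $g \geq 1$. There we prove the genus bounds, but not the finer lists: the rows of
\cite[Table~3]{K1} with $(q,g) = (2,1)$, the $208$ pairs of isogeny classes in
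\cite[Theorem~1.3(b)]{K1}, and the cyclic extensions in \cite[Theorem~1.3(c)]{K1}.

We now describe the arguments and their sources. Theorem~\ref{T:constant} needs only the
Weil bounds and one auxiliary function in the style of Smyth \cite{Smyth}. It avoids both the
classification of abelian varieties of order $1$ over $\FF_2$ and the computation with roots
of unity in \cite{DK}, on which the original proof depends. Kadets \cite[Corollary~3.4]{Kadets}
had already found the possible $(q,d)$, and the isogeny factors for $d=3$, by numerical means.
Auxiliary functions are applied to relative class numbers in \cite{ACHKR}.

For $q>2$ and $g>1$, we show that $F'$ is Galois over a rational function field, with group
$C_2^2$ or $S_3$, and is built from $E_q$. One can then write down every example. This step
uses arithmetic forms of constructions of Mumford \cite{Mumford}, Recillas \cite{Recillas},
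and Ries \cite{Ries}; the use of the quadratic resolvent comes from \cite{K1, K2}.

For $q=2$, we follow the strategy of \cite[\S\S 5, 10]{K1}: a weighted sum of Frobenius
traces is bounded below using the Prym variety, and above using an explicit formula
\cite{Serre}. In \cite{K1} this gives $g \leq 9$ for double covers, and a search does the rest.
Our weights reduce both estimates to identities involving squares, and give the sharp bounds
directly. Beyond textbook material, the only input is Theorem~\ref{T:robinson}, and only the
purely geometric case with $q=2$ uses it.

\section{Abelian varieties of order 1} \label{sec:order1}

Let $B$ be an abelian variety of dimension $m$ over $\FF_q$, with Frobenius eigenvalues
$\alpha_i, \overline{\alpha}_i$ for $1 \leq i \leq m$. The numbers
$\beta_i = \alpha_i + \overline{\alpha}_i \in [-2\sqrt{q}, 2\sqrt{q}]$ are the roots of a monic
integer polynomial, and the \emph{order} of $B$ is $\#B(\FF_q) = \prod_i (q+1-\beta_i)$.
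The trace of the $q^n$-Frobenius is $T_n(B) = \sum_i t_n(\beta_i)$, where $t_0 = 2$,
$t_1 = \beta$, and $t_{n+1} = \beta t_n - q t_{n-1}$. For $q=2$,
\begin{gather*}
t_2 = \beta^2-4, \qquad t_3 = \beta^3-6\beta, \qquad t_4 = \beta^4-8\beta^2+8,\\
t_5 = \beta^5-10\beta^3+20\beta, \qquad t_6 = \beta^6-12\beta^4+36\beta^2-16.
\end{gather*}
We write $N_n = \#C(\FF_{q^n}) = q^n+1-T_n(J(C))$.

\begin{lemma} \label{L:half}
If the roots $x_i$ of a monic integer polynomial are real, exceed $1/2$, and have product $1$,
then they all equal $1$.
\end{lemma}
\begin{proof}
Divide out all factors $x-1$. If the quotient $R$ is not constant, then the integer $R(1)$
satisfies $0 < |R(1)| = \prod |x_i-1| < \prod x_i = 1$, the products running over the roots of $R$.
\end{proof}

\begin{lemma}[Madan--Pal \cite{MP}] \label{L:q34}
If $B \neq 0$ has order $1$ and $q>2$, then $q \leq 4$ and every $\beta_i$ equals $q$.
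Thus $B$ is isogenous to $E_q^m$, $T_1(B) = qm$, and $T_2(B) = (q^2-2q)m$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:half} to $q+1-\beta_i \geq (\sqrt{3}-1)^2 > 1/2$, and recall that
$\beta_i \leq 2\sqrt{q}$.
\end{proof}

Now let $B$ have order $1$ over $\FF_2$. Put $x_i = 3-\beta_i$ and $R_B(x) = \prod_i (x-x_i)$.
The $x_i$ are units in $[3-2\sqrt{2}, 3+2\sqrt{2}]$, so each $x_i + x_i^{-1} - 4$ is an
algebraic integer with all conjugates in $[-2,2]$. By Kronecker's theorem, every irreducible
factor of $R_B$ divides one of the polynomials
\[
P_n(x) = \prod_{0 \leq j \leq n/2,\ \gcd(j,n)=1} \bigl(x^2 - (4 + 2\cos(2\pi j/n))x + 1\bigr).
\]

\begin{theorem}[Madan--Pal \cite{MP}, Robinson \cite{Robinson}; see also {\cite[\S 4]{DK}}] \label{T:robinson}
The polynomial $P_n$ is irreducible over $\QQ$, except for the factorizations $P_2 = (x-1)^2$,
\begin{align*}
P_7 &= (x^3-5x^2+6x-1)(x^3-6x^2+5x-1),\\
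P_{30} &= (x^4-8x^3+14x^2-7x+1)(x^4-7x^3+14x^2-8x+1)
\end{align*}
into irreducibles.
\end{theorem}

Define $\Lambda(B) = 24T_1(B) + 7T_2(B) + 2T_3(B) + T_4(B)$. Substituting $\beta = 3-x$ gives
\[
\Lambda(B) = \sum_i \lambda(x_i), \qquad \lambda(x) = x^4-14x^3+71x^2-168x+142.
\]

\begin{lemma} \label{L:trace}
Let $B$ have order $1$ and dimension $m$ over $\FF_2$, and let $e$ be the multiplicity of
$x^3-5x^2+6x-1$ in $R_B$. Then $\Lambda(B) \geq 32m-2e \geq 94m/3$.
\end{lemma}
\begin{proof}
We sum $\lambda$ over the roots of each irreducible factor. The roots of an irreducible $P_n$
come in pairs $x, x^{-1}$, and for $z = x+x^{-1}$ we have
\[
\lambda(x) + \lambda(x^{-1}) = 63 + (z^2-7z+9)^2.
\]
The values of $z$ are conjugate algebraic integers in $[2,6]$. The polynomial $z^2-7z+9$
vanishes at none of them, as it is irreducible and has a root less than $2$. So the squares on
the right have product at least $1$, and hence mean at least $1$. Thus $\lambda$ has mean at
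least $32$ on the roots of $P_n$.

The five exceptional factors, in the order of Theorem~\ref{T:robinson}, have first four power sums
\[
(1,1,1,1),\ (5,13,38,117),\ (6,26,129,650),\ (8,36,197,1124),\ (7,21,73,269).
\]
The corresponding sums of $\lambda$ are $32, 94, 108, 146, 130$.
\end{proof}

\section{Constant extensions} \label{sec:constant}

We prove Theorem~\ref{T:constant}. With $\alpha_i, \beta_i$ attached to $J(C)$, we have
\[
h_{F'/F} = \prod_{i=1}^g x_i, \qquad x_i = |1+\alpha_i+\cdots+\alpha_i^{d-1}|^2,
\]
and $x_i$ is an integer polynomial in $\beta_i$. Suppose that $h_{F'/F} = 1$.
\begin{itemize}
\item If $d \geq 4$, then $\sqrt{x_i} \geq (q^2-1)/(\sqrt{q}+1) > 1$, which is impossible.
\item If $d=3$, then $x_i = \beta_i^2+(q+1)\beta_i+q^2-q+1 \geq \frac{3}{4}(q-1)^2$.
So $q=2$, and Lemma~\ref{L:half} gives $x_i=1$, that is, $\beta_i \in \{-1,-2\}$.
\item If $d=2$ and $q>2$, then $x_i = q+1+\beta_i > 1/2$. So $x_i=1$, $\beta_i=-q$, and $q \leq 4$.
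\end{itemize}
In the last two cases, $x_i=1$ says that $t_d(\beta_i)-t_1(\beta_i) = q^d-q$. Therefore
$0 \leq N_d-N_1 = (q^d-q)(1-g)$, and $g=1$. This gives the second line of the theorem.

It remains to treat $q=d=2$, where $x_i = 3+\beta_i$.

\begin{lemma}
If $q=d=2$ and $h_{F'/F}=1$, then $g \leq 3$.
\end{lemma}
\begin{proof}
Put $f(\beta) = 2\beta^4+5\beta^2-23\beta-68+82\log(3+\beta)$. Its polynomial part is
$23(t_2-t_1)+2(t_4-t_2)$, and $\sum_i \log(3+\beta_i) = 0$. Hence
\[
\sum_i f(\beta_i) = 70-23(N_2-N_1)-2(N_4-N_2) \leq 70.
\]
We have $(3+\beta)f'(\beta) = (\beta+1)(8\beta^3+16\beta^2-6\beta+13)$. The cubic factor is
increasing for $\beta \leq -2$ and positive for $\beta \geq -2$. So the minimum of $f$ on
$[-2\sqrt{2},2\sqrt{2}]$ is one of $f(-2\sqrt{2}) = 20.5\ldots$ and $f(-1) = 18.8\ldots$.
Thus $18g < 70$.
\end{proof}

Let $R(x) = \prod_i (x-x_i)$. The inequality $N_2 \geq N_1$ reads $\sum_i (x_i^2-7x_i+8) \leq 2$.
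\begin{itemize}
\item If $g=1$, then $R = x-1$.
\item If $g=2$, then $R = x^2-sx+1$, and the inequality is $(s-3)(s-4) \leq 0$.
\item If $g=3$, then $R = x^3-sx^2+px-1$, and the inequality is $p \geq 5+(s-3)(s-4)/2$.
The roots exceed $1/6$, so $R(1/6)<0$ and $p < 6+s/6$. They are real, so $p \leq s^2/3$.
This leaves $(s,p) = (4,5)$ or $(5,6)$, and the first cubic has discriminant $-23$.
\end{itemize}
The polynomials $x-1$, $x^2-4x+1$, $x^2-3x+1$, $x^3-5x^2+6x-1$ give the first line of the
theorem. Conversely, $\prod_i x_i = 1$ in all eight cases. \qed

\section{Bounds on rational points in covers} \label{sec:bounds}

From now on, $f \colon C' \to C$ is purely geometric, $m = g'-g>0$, and $h_{F'/F}=1$.
The \emph{Prym variety} $A$ is the reduced identity component of $\ker(f_* \colon J(C') \to J(C))$.
It has dimension $m$ and order $1$. Write $T_n = T_n(A)$ and $N'_n = \#C'(\FF_{q^n})$, and
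reserve $\beta_i$ for $J(C)$. Then
\begin{equation} \label{eq:basic}
T_n = N_n-N'_n, \qquad m \geq (d-1)(g-1),
\end{equation}
where the inequality is Riemann--Hurwitz and is an equality exactly when $f$ is \'etale.
If $r$ rational points of $C$ are inert in $C'$, then $T_1 \leq r$ when $d \in \{2,3\}$,
because every other rational point has a rational preimage.

\begin{lemma} \label{L:shapes}
If $q>2$ and $g>1$, then $(d,g,m)$ is $(2,2,1)$, $(2,3,2)$, or $(3,2,2)$, or else
$q=3$ and $(d,g,m) = (2,2,2)$. Only in the last case is $f$ ramified.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:q34}, $q \in \{3,4\}$ and $N_1 \geq qm$. For real $c$,
\begin{equation} \label{eq:square}
0 \leq \sum_i (\beta_i+c)^2 = (2q+c^2)g+q^2+1+2c(q+1)-2cN_1-N_2.
\end{equation}
If $d \geq 3$, take $c=2$ and use $N_2 \geq N_1 \geq 2q(g-1)$. This gives $20g \leq 56$ for
$q=3$ and $28g \leq 77$ for $q=4$, so $g=2$. Then $qm \leq N_1 \leq 2q+2$, so $m=2$ and $d=3$.

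If $d=2$, then $N'_2 \geq 2r \geq 2T_1$, so $N_2 \geq 2T_1+T_2 = q^2m$. Taking $c=1$ gives
$15m \leq 7g+18$ for $q=3$ and $24m \leq 9g+27$ for $q=4$. Since $m \geq g-1$, the only
solution not listed is $(q,g,m) = (3,4,3)$. In that case \eqref{eq:square} forces $N_1=9$ and
$\sum_i (\beta_i+1)^2 \leq 1$. Each $\beta_i+1$ then has all conjugates in $[-1,1]$, so it is
$0$ or $\pm 1$. As $\sum_i (\beta_i+1) = -1$, the $\beta_i$ are $-1,-1,-1,-2$. But then
$N_3 = 28-\sum_i(\beta_i^3-9\beta_i) = -6$.
\end{proof}

\begin{lemma} \label{L:explicit}
If a curve of genus $g$ over $\FF_2$ has $a_e$ places of degree $e$, then
\[
380a_1+260a_2+159a_3+84a_4 \leq 296(g-1)+2500.
\]
\end{lemma}
\begin{proof}
Sum the identity
\[
(\beta^3+3\beta^2-4)^2 = 296+192t_1+108t_2+52t_3+21t_4+6t_5+t_6
\]
over the $\beta_i$ to get $192N_1+108N_2+52N_3+21N_4+6N_5+N_6 \leq 296g+2204$.
Then substitute $N_n = \sum_{e \mid n} ea_e$ and discard $a_5$ and $a_6$.
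\end{proof}

\section{Purely geometric extensions: \texorpdfstring{$q>2$}{q>2}} \label{sec:q34}

Throughout this section $q \in \{3,4\}$.

\begin{lemma} \label{L:normal}
Let $X \to \PP^1$ be a separable double cover of positive genus whose Jacobian has order $1$.
Then $X$ has genus $1$ and exactly one rational branch point. In any coordinate $x$ for which
this point is $\infty$, the cover is
\[
z^2 = \pm(x^3-x)-1 \quad (q=3), \qquad z^2+z = x^3+\omega \quad (q=4).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{L:q34}, $0 \leq \#X(k) = q+1-q\,g(X)$. So $X$ has genus $1$ and one rational
point, which is ramified, and all $a \in k$ are inert. For $q=3$, the cover is $z^2 = p(x)$
with $p$ cubic and $p(a)=-1$ for all $a \in \FF_3$.

For $q=4$, there are at most two geometric branch points, and a second one would be rational.
So the cover is $z^2+z = cx^3+bx+e$ with $c \neq 0$, and the right side has trace $1$ at every
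$a \in \FF_4$. Thus $e$ has trace $1$, and $c+ba$ has trace $0$ for $a \neq 0$. This forces
$c=1$ and $b=0$, and we may take $e=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}(a)]
We have $qm \leq N_1$, which settles $g=0$. Let $g=1$.

If $q=3$, then $N_1 \leq 7$, and we need only exclude $(m,N_1) = (1,7)$. Here $C'$ has genus $2$
and $N'_1 = N'_2 = 4$. With no places of degree $2$ on $C'$, no point of $\PP^1(\FF_3)$ is inert
for the hyperelliptic map. Since $N'_1=4$, all four are branch points. The other two
Weierstrass points then form a place of degree $2$, a contradiction.

If $q=4$, then $N_1=9$ would give $N_2=9$ and $N'_2 = 9-8m < N'_1$. So $4 \leq N_1 \leq 8$.
We now use a gluing argument in the manner of \cite{HL}. Embed $C'$ in $J(C')$ by a divisor of
degree $1$, and replace $C$ by the isogenous curve $J(C')/A$. This preserves $N_1$ and $m$, and
still $d \geq 2$. Now $A = \ker f_*$, so the dual map $f^*$ is a closed immersion, and
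$f_*f^* = d$ shows that it sends the group scheme $C[d]$ into $A$. Frobenius $\pi$ acts on $A$
as $2$, being semisimple with all eigenvalues $2$. So the endomorphism $\pi-2$ of $C$ is
divisible by $d$. Its degree is $2(N_1-1)$, whence $d=2$, $N_1 \in \{5,7\}$, and $m=1$.

The double cover $f$ has different of degree $2$ in characteristic $2$, so it has exactly one
ramification point. Let $\sigma$ be its involution. For $P \in C'(k)$, the class of $P-\sigma P$
lies in $A(k)=0$, so $P = \sigma P$. Hence $N'_1=1$ and $N_1=5$.
\end{proof}

For the rest of the section let $g>1$.

\begin{lemma} \label{L:biquadratic}
If $d=2$, then $F'$ is biquadratic over a rational subfield $k(x)$ of $F$.
\end{lemma}
\begin{proof}
Let $\chi$ be the quadratic character of $F'/F$, set to $0$ at ramified places. Then
$L(\chi,u) = (1-qu+qu^2)^m$ and $\sum_{P \in C(k)} \chi(P) = -qm$.
Given a separable map $\varphi \colon C \to \PP^1$, the absolute Galois group $G$ of $k(x)$ acts
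on $V = \Ind \chi$ by signed permutation matrices. The product of the nonzero entries is a
character $\psi$ of $G$, the transfer of $\chi$. By class field theory, $\psi$ is the restriction
of $\chi$ to the ideles of $k(x)$. In particular, if $\chi$ is unramified above a place $t$, then
$\psi$ is unramified at $t$ and $\psi(t) = \chi(\varphi^*t)$.

Suppose first that $C$ is not hyperelliptic. By Lemma~\ref{L:shapes}, $C$ is a plane quartic,
$m=2$, and $\chi$ is unramified. Projection from a rational point gives a map $\varphi$ of degree
$3$, separable because $g>0$. Twisting $\chi$ by $(-1)^{\deg}$ if needed, we arrange that
$\chi(\varphi^*\infty)=1$, so that $\psi=1$. Then $G$ permutes the four vectors
$(\pm1,\pm1,\pm1)$ whose entries have product $1$, and this permutation representation is
$1 \oplus V$. The corresponding quartic \'etale algebra over $k(x)$ has zeta function
\[
\frac{(1 \mp qu+qu^2)^2}{(1-u)(1-qu)}.
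\]
The poles show that this algebra is a field with constant field $k$. It has genus $2$ and
$q+1 \mp 2q$ rational places. But a curve of genus $2$ has between $0$ and $2q+2$ rational
points, a contradiction.

So we may take $\varphi$ of degree $2$. For $t \in \PP^1(k)$ we claim that
\[
-\sum_{P \in C(k),\ \varphi(P)=t} \chi(P) \leq 1+\psi(t).
\]
This is clear unless $\chi$ is unramified at some rational point $P$ above $t$. In that case
$\varphi^*t = P+P'$ with $P'$ rational and $\psi(t) = \chi(P)\chi(P')$, and the claim follows
from $(1+\chi(P))(1+\chi(P')) \geq 0$. Summing gives $qm \leq \sum_t (1+\psi(t))$.

If $\psi$ is nontrivial and unramified, it is $(-1)^{\deg}$ and this sum is $0$. If $\psi$ is
ramified, then $q=3$, $m=2$, and $\chi$ has two geometric branch points. So $\psi$ defines a
curve of genus $0$, and the sum is $4 < qm$. Therefore $\psi=1$. Finally, the signed permutation
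matrices of size $2$ whose nonzero entries have product $1$ form a Klein four-group.
\end{proof}

\begin{lemma} \label{L:dihedral}
If $d=3$, then $F'/F$ is cyclic, and $F'$ is Galois with group $S_3$ over the hyperelliptic
subfield $k(x)$ of $F$. Its cubic subfields over $k(x)$ are function fields of $E_q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:shapes}, $g=2$ and $f$ is \'etale. Of the at most $2q+2$ rational points of $C$,
at least $T_1=2q$ are inert. If $F'/F$ is not cyclic, its quadratic resolvent gives a nontrivial
unramified character $\varepsilon$ with value $1$ at these points. So $\varepsilon$ is not
$(-1)^{\deg}$, and $L(\varepsilon,u)$ has degree $2$. The Weil bound then gives
$2q-2 \leq \sum_{P \in C(k)} \varepsilon(P) \leq 2\sqrt{q}$, which is false.

Thus $F'/F$ corresponds to a cubic character $\chi$ of $\Pic(C)$, nontrivial in degree $0$, with
$L(\chi,u)L(\overline{\chi},u) = (1-qu+qu^2)^2$. Every class of degree $2$ contains one effective
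divisor, except that the canonical class $K$ contains $q+1$. So the coefficient of $u^2$ in
$L(\chi,u)$ is $q\chi(K)$. The roots $\alpha$ of $T^2-qT+q$ are both $2$ if $q=4$, and
$\alpha^2/3$ has order $6$ if $q=3$. As $\chi(K)^3=1$, we conclude that $\chi(K)=1$ and
$L(\chi,u) = 1-qu+qu^2$.

The hyperelliptic involution $\iota$ satisfies $D+\iota D \sim (\deg D)K$, so it inverts $\chi$.
Hence $F'/k(x)$ is Galois with group $S_3$. The standard representation of $S_3$ is $\Ind\chi$,
so a cubic subfield has $L$-polynomial $L(\chi,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:high}(a)]
Let $d=2$. By Lemma~\ref{L:biquadratic}, $F'$ has two further quadratic subfields over $k(x)$,
with curves $X_1, X_2$, and $A$ is isogenous to $J(X_1) \times J(X_2)$. By Lemma~\ref{L:normal},
we may suppose that $X_1$ is $z^2 = x^3-x-1$ or $z^2+z = x^3+\omega$, and that $X_2$ has genus at
most $1$. We remain free to translate $x$, and for $q=4$ also to scale it.
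\begin{itemize}
\item If $X_2$ has genus $0$, it is unramified at $\infty$, since otherwise $g \leq 1$.
It can be normalized to $w^2 = \pm(x^2 \pm 1)$ for $q=3$, and to $w^2+w = x^{-1}$ or
$w^2+w = x^{-1}+\omega$ for $q=4$.
\item If $X_2$ has genus $1$ and its rational branch point is $\infty$, then $X_2 \neq X_1$
forces $q=3$ and $w^2 = -(x^3-x)-1$.
\item If $X_2$ has genus $1$ and its rational branch point is finite, we move it to $0$. Then
$X_2$ is $w^2 = \pm(x^{-3}-x^{-1})-1$ or $w^2+w = x^{-3}+\omega$.
\end{itemize}
Multiplying the right sides of the two equations for $q=3$, or adding them for $q=4$, gives $F$.
These are the ten rows of Table~\ref{table} with $d=2$.

Let $d=3$. By Lemma~\ref{L:dihedral}, $F'$ is the Galois closure of a map $x \colon E_q \to \PP^1$
of degree $3$, and $F$ is its quadratic resolvent. This map is nowhere totally ramified, because
$F'/F$ is unramified. By Lemma~\ref{L:normal}, $E_q$ is the plane cubic $v^2 = z^3-z-1$ or
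$v^2+v = z^3+\omega$. Let $O$ be its rational point. The only rational divisor class of degree $3$
is that of $3O$, so $x$ is the projection from a rational point of the plane not on $E_q$.
This point is not at infinity, as $3O$ is not a fiber.

The automorphisms $(z,v) \mapsto (z+s,\pm v)$ for $q=3$, and $(z,v) \mapsto (z+s,v+s^2z+s')$ with
$s'^2+s' = s^3$ for $q=4$, move the point to $(0,b)$ with $b \in \{0,1\}$ or $b \in \{0,\omega\}$
respectively. Substituting $v = xz+b$ yields
\[
z^3-x^2z^2-z-1, \quad z^3-x^2z^2+(x-1)z+1 \quad (q=3), \qquad z^3+x^2z^2+xz+c \quad (q=4),
\]
with $c \in \{\omega,\omega^2\}$. The first two have discriminants $-x^6+x^4+1$ and
$-x^6+x^5+x^4-x^3+1$. The third has quadratic resolvent $Y^2+(x^3+c)Y = cx^6+x^3+c^2$, which
becomes $y^2+y = c+1/(x^3+c)$ for $y = Y/(x^3+c)$. The two values of $c$ are conjugate over
$\FF_2$, so they give isomorphic field extensions. These are the three rows with $d=3$.

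Conversely, in each row $F'/k(x)$ has group $C_2^2$ or $S_3$, and Artin's factorization of its zeta
function gives $L_{F'}(u) = L_F(u)(1-qu+qu^2)^m$. So $h_{F'} = h_F$. The point counts in the table
distinguish the thirteen fields $F$.
\end{proof}

\section{Purely geometric extensions: \texorpdfstring{$q=2$}{q=2}} \label{sec:q2}

Put $w(e) = 34, 16, 6, 4$ for $e = 1,2,3,4$, and $w(e)=0$ for $e>4$. On any curve,
$24N_1+7N_2+2N_3+N_4$ is the sum of $w(\deg P)$ over all places $P$. Above a place of $C$ of degree
$e$ lies a place of degree at most $de$, and $w$ is nonincreasing. So \eqref{eq:basic} and
Lemma~\ref{L:trace} give
\begin{equation} \label{eq:main}
\frac{94}{3}m \leq \Lambda(A) \leq \sum_{e=1}^4 \bigl(w(e)-w(de)\bigr)a_e,
\end{equation}
where $a_e$ counts the places of $C$ of degree $e$.

\begin{proof}[Proof of Theorem~\ref{T:high}(b)]
The coefficients in \eqref{eq:main} are $(18,12,6,4)$ for $d=2$, $(28,16,6,4)$ for $d=3$, and at
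most $(34,16,6,4)$ for $d \geq 4$. After multiplication by $21$, $27/2$, and $11$ respectively,
they are at most $(380,260,159,84)$. By Lemma~\ref{L:explicit},
\[
\kappa m \leq 296(g-1)+2500, \qquad \kappa = 658,\ 423,\ 344 \quad \text{for } d=2,\ d=3,\ d \geq 4.
\]
We combine this with $m \geq (d-1)(g-1)$.
\begin{itemize}
\item If $d=2$, then $362m \leq 2500$. So $m \leq 6$ and $g \leq 7$.
\item If $d=3$, then $550(g-1) \leq 2500$. So $g \leq 5$ and $m \leq 3684/423 < 9$.
\item If $d \geq 4$, then $736(g-1) \leq 2500$. So $g \leq 4$ and $m \leq 3388/344 < 10$.
\end{itemize}
In each case $g' = g+m \leq 13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}(b), (c)]
Let $g=1$. For $N_1 = 1,\dots,5$, the upper bound $24N_1+7N_2+2N_3+N_4$ for $\Lambda(A)$ equals
$110, 148, 162, 176, 190$. So $m \leq 6$. If $m=6$, then $\Lambda(A) < 32m$, and
Lemma~\ref{L:trace} shows that $x^3-5x^2+6x-1$ divides $R_A$. The cofactor is a factor of $P_7$ or
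is $(x-1)(x^2-sx+1)$ with $s \leq 6$, so its roots sum to at most $7$. Then
$T_1 \geq 18-5-7 > N_1$, which is impossible. Hence $g' \leq 6$.

Let $g=0$. Now $\Lambda(A) \leq 142$, so $m \leq 4$. The inequalities $N'_1 \geq 0$,
$N'_2 \geq N'_1$, $N'_3 \geq N'_1$ bound $(T_1, T_2-T_1, T_3-T_1)$ by $(3,2,6)$. Every factor in
Theorem~\ref{T:robinson} makes a nonnegative contribution to $T_1$. Those of degree at most $4$
that contribute at most $3$ are the following.
\[
\begin{array}{l|rrr}
 & T_1 & T_2-T_1 & T_3-T_1\\ \hline
x-1 & 2 & -2 & -6\\
x^2-3x+1 & 3 & -4 & -3\\
x^2-4x+1 & 2 & -2 & 6\\
x^2-5x+1 & 1 & 2 & 9\\
x^2-6x+1 & 0 & 8 & 0\\
x^3-6x^2+5x-1 & 3 & 2 & 3\\
P_{10} = x^4-9x^3+21x^2-9x+1 & 3 & 2 & 6
\end{array}
\]
Given $T_1 \leq 3$, the bound on $T_2-T_1$ excludes $x^2-6x+1$, and the bound on $T_3-T_1$ allows
$x^2-5x+1$ only together with $x-1$. So $R_A$ is $(x-1)(x^2-5x+1)$ or one of the other five
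remaining rows. These are the six listed classes.
\end{proof}

\appendix
\section{The extensions with \texorpdfstring{$q>2$ and $g>1$}{q>2 and g>1}}

In Table~\ref{table}, $p = x^3-x-1$ and $F'=F(z)$. For $d=2$ we have $z^2=p$ if $q=3$, and
$z^2+z = x^3+\omega$ if $q=4$. For $d=3$, in the order of the rows, $z$ is a root of
\[
z^3-x^2z^2-z-1, \qquad z^3-x^2z^2+(x-1)z+1, \qquad z^3+x^2z^2+xz+\omega.
\]
The starred row is \eqref{eq:new}. The other twelve have the same invariants $(q,d,g,g',J(C))$ as
the twelve rows of \cite[Table~4]{K1}, where mostly different equations are used.

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|l|l|l}
$q$ & $d$ & $g$ & $g'$ & $N_1,\dots,N_g$ & $J(C)$ & $F$\\ \hline
3&2&2&3& $3,13$ & \av{2.3.ab\_c} & $y^2=-(x^2-1)p$\\
3&2&2&3& $3,17$ & \av{2.3.ab\_e} & $y^2=-(x^2+1)p$\\
3&2&2&3& $5,13$ & \av{2.3.b\_c} & $y^2=(x^2-1)p$\\
3&2&2&3& $5,17$ & \av{2.3.b\_e} & $y^2=(x^2+1)p$\\
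3&2&2&4& $6,20$ & \av{2.3.c\_h} & $y^2=1-(x^3-x)^2$\\
3&2&3&5& $6,18,24$ & \av{3.3.c\_g\_i} & $y^2=-x(x^3+x^2-1)p$\\
3&2&3&5& $6,18,36$ & \av{3.3.c\_g\_m} & $y^2=-x(x^3-x^2+1)p$\\
3&3&2&4& $6,18$ & \av{2.3.c\_g} & $y^2=-x^6+x^4+1$\\
3&3&2&4& $6,12$ & \av{2.3.c\_d} & $y^2=-x^6+x^5+x^4-x^3+1$\\ \hline
4&2&2&3& $4,24$ & \av{2.4.ab\_e} & $y^2+y=x^3+x^{-1}$\\
4&2&2&3& $6,24$ & \av{2.4.b\_e} & $y^2+y=x^3+x^{-1}+\omega$\\
4&2&3&5& $8,32,56$ & \av{3.4.d\_m\_y} & $y^2+y=x^3+x^{-3}\quad(\star)$\\
4&3&2&4& $8,22$ & \av{2.4.d\_h} & $y^2+y=\omega+1/(x^3+\omega)$
\end{tabular}
\medskip
\caption{All purely geometric extensions of relative class number $1$ with $q>2$ and $g>1$.}
\label{table}
\end{table}

\end{document}
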